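# A short proof of the criterion for discrete decomposability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitagawa recently proved that Kobayashi's necessary condition for the discrete decomposability of a restricted $(\mathfrak g,K)$-module is also sufficient. His proof uses the Schmid–Vilonen theorem, Jordan triple systems, and a case analysis that is partly computer-assisted. We give a uniform proof that uses none of these. Its main step is to differentiate one quadratic equation twice. The proof also removes Kitagawa's hypothesis on the group, so it covers non-linear groups.

## 1. The theorem

Let $G$ be a connected real reductive Lie group, not necessarily linear, with Cartan involution $\theta$ and maximal compact subgroup $K=G^\theta$. Let $H$ be a closed, connected, $\theta$-stable reductive subgroup, and put $K_H=H\cap K$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and $\mathfrak h=\mathfrak k_H\oplus\mathfrak p_H$ for the Cartan decompositions.

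Fix an invariant symmetric bilinear form $(\cdot,\cdot)$ on $\mathfrak g$ such that $-(\cdot,\theta\,\cdot)$ is an inner product. Extend it bilinearly to $\mathfrak g_{\mathbb C}$ and use it to identify $\mathfrak g$ with its dual. Let $\operatorname{pr}:\mathfrak g_{\mathbb C}\to\mathfrak h_{\mathbb C}$ be the orthogonal projection, and set
$$Q(Z)=(\operatorname{pr}Z,\operatorname{pr}Z).$$
For a representation $E$ of a group $B$, put $\mathcal N(E,B)=\{x\in E:0\in\overline{Bx}\}$.

Let $L$ be the identity component of the normalizer of $\mathfrak p_H$ in $K$. It is a compact group containing $K_H$. Choose an orthonormal basis $Y_1,\dots,Y_d$ of $\mathfrak k$ whose first $r$ members span $\mathfrak l$, and put
$$\Omega_K=-\sum_{j\le d}Y_j^2,\qquad \Omega_L=-\sum_{j\le r}Y_j^2 .$$
On a locally finite $K$-module, inequalities between these operators are meant as inequalities of Hermitian forms, for any $K$-invariant inner product.

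**Theorem.** *Let $V$ be an irreducible $(\mathfrak g,K)$-module, with wave front set $\operatorname{WF}(V)$ and associated variety $\operatorname{AV}(V)$. The following are equivalent.*

1. $\operatorname{WF}(V)\cap\mathcal N(\mathfrak h^\perp,H)=\{0\}$.
2. *$V$ is discretely decomposable over $(\mathfrak h,K_H)$, that is, an increasing union of $(\mathfrak h,K_H)$-submodules of finite length.*
3. $\operatorname{pr}(\operatorname{AV}(V))\subset\mathcal N(\mathfrak p_{H,\mathbb C},K_{H,\mathbb C})$.
4. *$Q$ vanishes on $\operatorname{AV}(V)$.*
5. *$\Omega_K\le M(1+\Omega_L)$ on $V$ for some $M>0$.*
6. *$V$ is $L$-admissible, that is, every $L$-type has finite multiplicity.*

### Previous results

Kobayashi proved (2)⇒(3) [Ko2, Corollary 3.4] and conjectured the converse [Ko3, Conjecture B]. He also characterized admissibility for compact subgroups [Ko1, Ko4]. In earlier work described in [Ki, §1], Kitagawa proved (1)⇒(2), and proved the conjecture for symmetric pairs. Y. Oshima also proved the symmetric case, in an unpublished note.

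The best previous result, and to my knowledge the only proof for general $H$, is the main theorem of [Ki] (Theorem 1.4). It states that (1), (2) and (3) are equivalent, under the hypothesis that the Kostant–Sekiguchi correspondence carries wave front sets to associated varieties. For linear $G$ that hypothesis is the Schmid–Vilonen theorem [SV2]. The proof reduces to $\mathfrak h$ of real rank one and then treats $\mathfrak{so}(1,k)$, $\mathfrak{su}(1,k)$, $\mathfrak{sp}(1,k)$ and $\mathfrak f_{4(-20)}$ separately. The group $L$ is taken from [Ki, §6], where the equivalence with (6) is deduced from the main theorem.

### What is new

* The reductions and classifications of [Ki, §§3–5] are replaced by one elementary lemma (§3).
* The hypothesis on $G$ is removed. The proof uses neither the Schmid–Vilonen theorem nor the Kostant–Sekiguchi correspondence.
* The single quadratic equation (4) is shown to suffice.

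Sections 3 and 4 prove (3)⇒(4)⇒(5)⇒(1), which is the direction at issue in [Ki]. Section 5 reproves the previously known direction, as (1)⇒(6)⇒(2)⇒(3), so that no result on branching problems is assumed. The appendix, which the theorem does not need, recovers Kitagawa's auxiliary theorem on nilpotent orbits from the same lemma.

## 2. Conventions and standard facts

For $Z\in\mathfrak g_{\mathbb C}$ put $Z^*=-\theta\bar Z$. Then $\langle Z,W\rangle=(Z,W^*)$ is a Hermitian inner product, the adjoint of $\operatorname{ad}Z$ is $\operatorname{ad}Z^*$, and $[Z,W]^*=[W^*,Z^*]$. The map $\operatorname{pr}$ commutes with $\theta$, with $*$, and with the action of $H$. We write $gZ$ for $\operatorname{Ad}(g)Z$, and $X_{\mathfrak s}$ for the orthogonal projection of $X$ to a subspace $\mathfrak s\subset\mathfrak k$.

Put $\mathfrak m=\mathfrak l\cap\mathfrak h^\perp$. Then $\mathfrak k_H$ normalizes $\mathfrak m$, and $[\mathfrak m,\mathfrak p_H]\subset\mathfrak h\cap\mathfrak h^\perp$. Hence
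$$\mathfrak l=\mathfrak k_H\oplus\mathfrak m,\qquad[\mathfrak m,\mathfrak p_H]=0,\tag{2.1}$$
and $\mathfrak m$ is $H$-stable. The continuous function $X\mapsto(X_{\mathfrak m},X_{\mathfrak m})=-\|X_{\mathfrak m}\|^2$ is therefore $H$-invariant, so it vanishes on $\mathcal N(\mathfrak h^\perp,H)$. Thus
$$\mathcal N(\mathfrak h^\perp,H)\subset\mathfrak l^\perp.\tag{2.2}$$

We use the following classical facts.

**(A) Nilpotent elements.** An element of a reductive Lie algebra is nilpotent if it lies in the derived algebra and is ad-nilpotent. Equivalently, all homogeneous invariant polynomials of positive degree vanish on it. A nilpotent $Z$ lies in $[\mathfrak g_{\mathbb C},Z]$, by Jacobson–Morozov. By invariance of the form, $[\mathfrak g_{\mathbb C},Z]$ is $(\cdot,\cdot)$-orthogonal to the centralizer of $Z$. The only nilpotent element of $\mathfrak p$ is $0$.

**(B) Harish-Chandra's theorems** [W, Chapters 3 and 4]. An irreducible $(\mathfrak g,K)$-module $V$ is $K$-admissible, and the centre $\mathcal Z(\mathfrak g)$ of $U(\mathfrak g_{\mathbb C})$ acts on it by scalars. It is the space of $K$-finite vectors of a Hilbert representation $(\pi,\mathcal H)$ on which $K$ acts unitarily. A finitely generated $(\mathfrak g,K)$-module on which $\mathcal Z(\mathfrak g)$ acts locally finitely has finite length.

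**(C) The two invariants** [Vo, Ho]. Filter $V$ by $U_n(\mathfrak g_{\mathbb C})V_0$, where $V_0\neq0$ is finite-dimensional. Then $\operatorname{AV}(V)$ is the support of the $\operatorname{Sym}(\mathfrak g_{\mathbb C})$-module $\operatorname{gr}V$. It is independent of $V_0$, and is a closed $K_{\mathbb C}$-stable cone of nilpotent elements of $\mathfrak p_{\mathbb C}$.

For $v,w\in\mathcal H$ put $\Phi_{v,w}(g)=\langle\pi(g)v,w\rangle$. Then $\operatorname{WF}(V)$ is the fibre at $1\in G$ of the closure of $\bigcup_{v,w}\operatorname{WF}(\Phi_{v,w})$, together with $0$. It is a closed $G$-stable cone of nilpotent elements of $\mathfrak g$.

**(D) Wave front sets** [Hö, Theorems 8.3.1 and 8.2.4]. If $Du=0$ for a differential operator $D$ with smooth coefficients, then the principal symbol of $D$ vanishes on $\operatorname{WF}(u)$. If $u$ is continuous and $\operatorname{WF}(u)$ contains no conormal vector of a submanifold $N$, then every element of $\operatorname{WF}(u|_N)$ is the restriction of an element of $\operatorname{WF}(u)$.

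## 3. The key lemma

**Lemma.** *Let $S\subset\mathfrak p_{\mathbb C}$ be a $K_{\mathbb C}$-stable set of nilpotent elements on which $Q$ vanishes. If $Z\in S$ and $[Z,Z^*]\perp\mathfrak l$, then $Z=0$.*

The condition on $Z$ says that it is a minimal vector for $L_{\mathbb C}$, in the sense of Kempf and Ness [KN].

*Proof.* For $A\in\mathfrak p_{H,\mathbb C}$ we have $[A,A^*]\in\mathfrak k_{H,\mathbb C}\subset\mathfrak l_{\mathbb C}$. Since $\|[Z,A^*]\|=\|[Z^*,A]\|$, it follows that
$$\|[Z,A^*]\|^2-\|[Z,A]\|^2=\langle[[Z,Z^*],A],A\rangle=([Z,Z^*],[A,A^*])=0 .$$
So if $A$ commutes with $Z$, then so does $A^*$. We deduce that
$$T\in\mathfrak p_{\mathbb C}\cap[\mathfrak g_{\mathbb C},Z]\ \text{ and }\ [Z,\operatorname{pr}T]=0\quad\Longrightarrow\quad\operatorname{pr}T=0.\tag{3.1}$$
Indeed, $(\operatorname{pr}T)^*$ commutes with $Z$, so $\|\operatorname{pr}T\|^2=(T,(\operatorname{pr}T)^*)=0$ by (A).

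*First derivative.* Let $W\in S$ and $Y\in\mathfrak k_{\mathbb C}$. Differentiating $Q(\exp(tY)W)=0$ at $t=0$ gives
$$0=([Y,W],\operatorname{pr}W)=(Y,[W,\operatorname{pr}W]).$$
Since $Y$ is arbitrary and $[W,\operatorname{pr}W]\in\mathfrak k_{\mathbb C}$,
$$[W,\operatorname{pr}W]=0\qquad\text{for all }W\in S.\tag{3.2}$$
As $Z$ is nilpotent, (3.1) now applies to $T=Z$. Hence $\operatorname{pr}Z=0$.

*Second derivative.* Differentiate (3.2) along $W=\exp(tY)Z$ at $t=0$. Because $\operatorname{pr}Z=0$, the result is $[Z,\operatorname{pr}[Y,Z]]=0$. So (3.1) applies to $T=[Y,Z]$, and $\operatorname{pr}[Y,Z]=0$ for every $Y\in\mathfrak k_{\mathbb C}$.

*Conclusion.* For $A\in\mathfrak p_H$ and $Y\in\mathfrak k_{\mathbb C}$ we now have $(Y,[Z,A])=([Y,Z],A)=0$, so $[Z,A]=0$. Thus $Z$ and $Z^*=\bar Z$ centralize $\mathfrak p_H$, and therefore $[Z,Z^*]\in\mathfrak l_{\mathbb C}$. This element is also orthogonal to $\mathfrak l$, so it is zero. Hence $Z^*$ commutes with $Z$, and $\|Z\|^2=(Z,Z^*)=0$ by (A). ∎

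## 4. Proof that (3) implies (1)

### (3)⇒(4)

The function $A\mapsto(A,A)$ is continuous and $K_{H,\mathbb C}$-invariant, so it vanishes on $\mathcal N(\mathfrak p_{H,\mathbb C},K_{H,\mathbb C})$. ∎

### (4)⇒(5)

Put $S=\operatorname{AV}(V)$, and let $R=\bigoplus_nR_n$ be its graded coordinate ring. We first prove the inequality on $R$, by a maximum argument modelled on Mumford's appendix to [N]. We then pass from $R$ to $V$ in the usual way (compare [Ko4, §2]).

Since $\langle[Y_j,Z],Z\rangle=(Y_j,[Z,Z^*])$, the Lemma and compactness give $c>0$ such that
$$\sum_{j\le r}|\langle[Y_j,Z],Z\rangle|^2\ge c^2\qquad(Z\in S,\ \|Z\|=1).\tag{4.1}$$

*The inequality on $R$.* Let $n\ge1$, and let $E\ne0$ be an eigenspace of $\Omega_L$ in $R_n$, with eigenvalue $\lambda$. Give the dual space $E'$ an $L$-invariant inner product. The operator $\Omega_L$ acts on $E'$ by $\lambda$ as well. Evaluation defines a nonzero $L_{\mathbb C}$-equivariant polynomial map $f:S\to E'$, homogeneous of degree $n$.

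Choose a unit vector $Z\in S$ at which $\|f(Z)\|/\|Z\|^n$ is maximal. The logarithmic derivative of this ratio along $\exp(itY_j)Z$ vanishes at $t=0$, so
$$\langle Y_jf(Z),f(Z)\rangle=n\,\langle[Y_j,Z],Z\rangle\,\|f(Z)\|^2\qquad(j\le r).$$
By Cauchy–Schwarz and (4.1),
$$\lambda\|f(Z)\|^2=\sum_{j\le r}\|Y_jf(Z)\|^2\ge c^2n^2\|f(Z)\|^2 .$$
Thus $\Omega_L\ge c^2n^2$ on $R_n$. On the other hand, $R_n$ is a quotient of $\mathfrak p_{\mathbb C}^{\otimes n}$, on which each $Y_j$ has norm at most $n\|\operatorname{ad}Y_j\|$. Hence $\Omega_K\le M_0\Omega_L$ on $R$ for some $M_0>0$.

*Tensoring.* Let $F$ be a finite-dimensional $K$-module, with $\Omega_K\le b$ on $F$. On $R\otimes F$ each $Y_j$ acts by $Y_j\otimes1+1\otimes Y_j$. The inequality $\|x\pm y\|^2\le2\|x\|^2+2\|y\|^2$ gives
$$\Omega_K\le2(\Omega_K\otimes1)+2b,\qquad\Omega_L\otimes1\le2\Omega_L+2b .$$
So $\Omega_K\le4M_0\Omega_L+(4M_0+2)b$ on $R\otimes F$.

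*Passing to $V$.* It remains to embed the $K$-module $V$ in some $R\otimes F$. Take $V_0$ in (C) to be $K$-stable, and let $I$ be the ideal of $S$. By the Nullstellensatz, $I^N\operatorname{gr}V=0$ for some $N$. By complete reducibility,
$$V\cong\bigoplus_{0\le j<N}I^j\operatorname{gr}V/I^{j+1}\operatorname{gr}V$$
as $K$-modules. The right side is a finitely generated $R$-module with a compatible, locally finite action of $K$. It is therefore a quotient of $R\otimes F$, where $F$ is a finite-dimensional $K$-stable generating subspace. By complete reducibility again, it embeds in $R\otimes F$ as a $K$-module. ∎

### (5)⇒(1)

We transfer the inequality from operators to symbols by means of a wave equation. Put $P=M(1+\Omega_L)-\Omega_K$. The space $\mathcal H$ has an orthonormal basis of eigenvectors of $P$ lying in $V$, and by (5) their eigenvalues are nonnegative. So $\cos(t\sqrt P)$, $t\in\mathbb R$, is a strongly continuous family of contractions of $\mathcal H$.

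For $v,w\in\mathcal H$ define a continuous function on $G\times\mathbb R$ by
$$u(g,t)=\langle\pi(g)\cos(t\sqrt P)v,w\rangle .$$
Regard $P$ as a left-invariant differential operator on $G$. Then $(\partial_t^2+P)u=0$ as a distribution. This is immediate when $v$ is one of the basis vectors, and follows in general by linearity and locally uniform convergence.

Identify $T^*G$ with $G\times\mathfrak g$ by left translation. By (D), every covector $(X,s)\in\mathfrak g\times\mathbb R$ occurring in $\operatorname{WF}(u)$ satisfies
$$s^2+\|X_{\mathfrak k}\|^2=M\|X_{\mathfrak l}\|^2 .$$
No nonzero covector with $X=0$ satisfies this equation, so (D) applies to the restriction $u(\cdot,0)=\Phi_{v,w}$. It gives
$$\|X_{\mathfrak k}\|^2\le M\|X_{\mathfrak l}\|^2$$
on $\operatorname{WF}(\Phi_{v,w})$. This is a closed condition independent of $v$ and $w$, so it holds on $\operatorname{WF}(V)$.

Now let $X\in\operatorname{WF}(V)\cap\mathcal N(\mathfrak h^\perp,H)$. By (2.2), $X_{\mathfrak l}=0$, and hence $X_{\mathfrak k}=0$. So $X$ is a nilpotent element of $\mathfrak p$, and $X=0$. ∎

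## 5. The previously known direction

The first half of the next argument follows [Ki, §6], and the second half is a form of Kobayashi's microlocal criterion [Ko1]. The implication (2)⇒(3) is from [Ko2].

### (1)⇒(6)

We first observe:

$(*)$ *If $X\in\operatorname{WF}(V)$, $A\in\mathfrak p_H$ and $[A,\operatorname{pr}X]=0$, then $[A,X]=0$.*

Suppose not. After replacing $A$ by $-A$ if necessary, the largest eigenvalue $a$ of $\operatorname{ad}A$ occurring in $X$ is positive. The corresponding component
$$X_a=\lim_{t\to\infty}e^{-at}\exp(tA)X$$
is a nonzero element of $\operatorname{WF}(V)$. It satisfies $\operatorname{pr}X_a=0$, and $\exp(-tA)X_a\to0$ as $t\to\infty$. This contradicts (1).

Let $X\in\operatorname{WF}(V)\cap\mathfrak l^\perp$. Then $A=\operatorname{pr}X$ lies in $\mathfrak p_H$. It commutes with $X$ by $(*)$, so $\|A\|^2=(A,X)=0$ by (A). Now $(*)$ shows that $X$ centralizes all of $\mathfrak p_H$, and hence so does $X_{\mathfrak k}$. Thus $X_{\mathfrak k}\in\mathfrak l\cap\mathfrak l^\perp=0$, and $X=0$ by (A). We have shown that
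$$\operatorname{WF}(V)\cap\mathfrak l^\perp=\{0\}.\tag{5.1}$$

Suppose (6) fails. Then some eigenspace of $\Omega_L$ in $V$, say with eigenvalue $\lambda$, is infinite-dimensional. Since $V$ is $K$-admissible, this eigenspace contains unit vectors $v_n$ with $\Omega_Kv_n=c_nv_n$, where the $c_n\ge n^2$ are distinct.

Put $v=\sum_{n\ge1}v_n/n\in\mathcal H$ and $\Phi=\Phi_{v,v}$. Then $(\Omega_L-\lambda)\Phi=0$ as a distribution. By (D) and (5.1), $\Phi$ is smooth near $1$. The eigenspaces of $\Omega_K$ are orthogonal and $K$-stable, so for $j\le d$,
$$\sum_n n^{-2}\|\pi(\exp tY_j)v_n-v_n\|^2=2\Phi(1)-\Phi(\exp tY_j)-\Phi(\exp(-tY_j))=O(t^2).$$
Divide by $t^2$, let $t\to0$ using Fatou's lemma, and sum over $j$. This gives $\sum_nc_n/n^2<\infty$, a contradiction. ∎

### (6)⇒(2)

Write $\mathfrak h=\mathfrak h_1\oplus\mathfrak h_2$, where $\mathfrak h_1=\mathfrak p_H+[\mathfrak p_H,\mathfrak p_H]$ and $\mathfrak h_2\subset\mathfrak k_H$ is the orthogonal ideal. By (2.1), $\mathcal Z(\mathfrak h_1)$ commutes with $\mathfrak l$, while $\mathcal Z(\mathfrak h_2)\subset U(\mathfrak l_{\mathbb C})$. So $\mathcal Z(\mathfrak h)=\mathcal Z(\mathfrak h_1)\otimes\mathcal Z(\mathfrak h_2)$ preserves the finite-dimensional $L$-isotypic components of $V$, and hence acts locally finitely.

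Exhaust $V$ by an increasing sequence of finite-dimensional $K$-stable subspaces $F_n$. By (B) applied to $H$, each $U(\mathfrak h_{\mathbb C})F_n$ has finite length. ∎

### (2)⇒(3)

The module $V$ contains an irreducible $(\mathfrak h,K_H)$-submodule, and hence an eigenvector $v$ of $\mathcal Z(\mathfrak h)$. Take $V_0=\mathbb Cv$ in (C). Every homogeneous invariant $f\in\operatorname{Sym}(\mathfrak h_{\mathbb C})$ of positive degree is the symbol of an element of $\mathcal Z(\mathfrak h)$ that kills $v$. So $f$ annihilates the cyclic module $\operatorname{gr}V$, and $f(\operatorname{pr}Z)=0$ for all $Z\in\operatorname{AV}(V)$.

By (A), the element $A=\operatorname{pr}Z\in\mathfrak p_{H,\mathbb C}$ is nilpotent in $\mathfrak h_{\mathbb C}$, so $[Y,A]=A$ for some $Y\in\mathfrak h_{\mathbb C}$. We may replace $Y$ by its component in $\mathfrak k_{H,\mathbb C}$. Then $\exp(-tY)A\to0$ as $t\to\infty$. This completes the proof of the Theorem. ∎

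**Remarks.** (i) Condition (5) implies (6) directly, because $V$ is $K$-admissible. So the proof of Kobayashi's conjecture (3)⇒(2) needs no wave front sets.

(ii) The Casimir element of $\mathfrak h$ defined by $(\cdot,\cdot)$ has symbol $Q$. If it has an eigenvector in $V$, the last argument gives (4). Hence $V$ is discretely decomposable if and only if this one operator has an eigenvector in $V$.

## Appendix. The statement for nilpotent orbits

Kitagawa deduces his main theorem from the following statement [Ki, Theorem 2.17], in which $\operatorname{KS}$ is the Kostant–Sekiguchi correspondence. If $\mathcal O\subset\mathfrak g$ is a nilpotent orbit with $\overline{\mathcal O}\cap\mathcal N(\mathfrak h^\perp,H)\ne\{0\}$, then $\operatorname{pr}(\operatorname{KS}(\overline{\mathcal O}))\not\subset\mathcal N(\mathfrak p_{H,\mathbb C},K_{H,\mathbb C})$. By (2.2), this follows from the next proposition.

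**Proposition.** *If $X\in\mathfrak l^\perp$ is nonzero and nilpotent, then $Q$ does not vanish identically on $\operatorname{KS}(GX)$.*

*Proof.* We use the Kronheimer–Vergne description of $\operatorname{KS}$ [Kr, Ve], in the normalization of [SV1, §3]. It provides smooth curves $x(t)\in\mathfrak g$, $y(t)=-\theta x(t)$ and $h(t)\in\mathfrak p$, defined for $t\ge0$ and tending to $0$ at infinity, such that
$$x(0)=X,\qquad2\dot x=-[h,x],\qquad\dot h=-[x,y],\qquad Z:=\tfrac12(x+y-ih)\in\operatorname{KS}(GX).$$
Put $\xi=-\tfrac i2(x-y)\in i\mathfrak k$. Substitution gives
$$\dot Z=-[\xi,Z],\qquad\dot\xi=-\tfrac12[Z,Z^*],\qquad\xi(0)=-iX_{\mathfrak k}\perp\mathfrak l .$$

Suppose $Q$ vanishes on $\operatorname{KS}(GX)$, and hence on its closure. A vector $Z_0$ of least norm in $\overline{L_{\mathbb C}Z(0)}$ satisfies $[Z_0,Z_0^*]\perp\mathfrak l$, so $Z_0=0$ by the Lemma. By the Hilbert–Mumford criterion, there is $Y\in i\mathfrak l$ such that $Z(0)$ lies in the sum $\mathfrak u$ of the positive eigenspaces of $\operatorname{ad}Y$.

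Decompose each $\eta\in i\mathfrak k$ as $\eta_-+\eta_0+\eta_+$ according to the sign of the eigenvalues of $\operatorname{ad}Y$. Then $\eta_-=\eta_+^*$, so $\eta_--\eta_+\in\mathfrak k$. Solve $\dot kk^{-1}=(k\xi)_--(k\xi)_+$ with $k(0)=1$ in the compact group $K$, and put $\eta=k\xi$ and $W=kZ$. Then
$$\dot W=-[\eta_0+2\eta_+,W],\qquad\dot\eta=[\eta_--\eta_+,\eta]-\tfrac12[W,W^*].$$
The first equation keeps $W$ in $\mathfrak u\setminus\{0\}$. The second then gives
$$\frac d{dt}(Y,\eta)=-2\langle[Y,\eta_+],\eta_+\rangle-\tfrac12\langle[Y,W],W\rangle<0 .$$
But $(Y,\eta)$ is zero at $t=0$ and tends to zero at infinity, a contradiction. ∎

## References

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[Ho] R. Howe, Wave front sets of representations of Lie groups, in *Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979)*, Springer, 1981, 117–140.

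[KN] G. Kempf and L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732 (1979), 233–243.

[Ki] M. Kitagawa, Criteria for discrete decomposability and admissibility in the branching problem, arXiv:2609.06458 (2026).

[Ko1] T. Kobayashi, Discrete decomposability of the restriction of $A_{\mathfrak q}(\lambda)$ with respect to reductive subgroups II, Ann. of Math. 147 (1998), 709–729.

[Ko2] T. Kobayashi, Discrete decomposability of the restriction of $A_{\mathfrak q}(\lambda)$ with respect to reductive subgroups III, Invent. Math. 131 (1998), 229–256.

[Ko3] T. Kobayashi, Discretely decomposable restrictions of unitary representations of reductive Lie groups: examples and conjectures, Adv. Stud. Pure Math. 26 (2000), 99–127.

[Ko4] T. Kobayashi, Admissible restrictions of irreducible representations of reductive Lie groups: symplectic geometry and discrete decomposability, Pure Appl. Math. Q. 17 (2021); arXiv:1907.12964.

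[Kr] P. B. Kronheimer, Instantons and the geometry of the nilpotent variety, J. Differential Geom. 32 (1990), 473–490.

[N] L. Ness, A stratification of the null cone via the moment map (with an appendix by D. Mumford), Amer. J. Math. 106 (1984), 1281–1329.

[SV1] W. Schmid and K. Vilonen, On the geometry of nilpotent orbits, Asian J. Math. 3 (1999), 233–274; arXiv:math/0410033.

[SV2] W. Schmid and K. Vilonen, Characteristic cycles and wave front cycles of representations of reductive Lie groups, Ann. of Math. 151 (2000), 1071–1118.

[Ve] M. Vergne, Instantons et correspondance de Kostant–Sekiguchi, C. R. Acad. Sci. Paris Sér. I 320 (1995), 901–906.

[Vo] D. A. Vogan, Associated varieties and unipotent representations, Progr. Math. 101 (1991), 315–388.

[W] N. R. Wallach, *Real Reductive Groups I*, Academic Press, 1988.
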